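\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Surfaces of degree at least $4g-4$]
{A short proof of the classification\\ of surfaces of degree at least $4g-4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Ciliberto and Dedieu, of surfaces of degree $d\geq 4g-4$ whose general hyperplane section is a smooth, linearly normal curve of genus $g\geq 2$. We choose a ruling of least degree and contract curves in its fibres. One intersection number then gives the list, and Serre vanishing identifies the irregular surfaces in it.
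\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns surfaces $S\subset\P^{r+1}$ having as a hyperplane section a smooth, linearly normal curve $C$ of genus $g\geq2$ and degree $d$. Cones provide examples for every $C$, and by theorems of C.~Segre and Hartshorne there are no others when $d>4g+4$. Ciliberto and Dedieu \cite[Theorem~1.2]{CD} found all such surfaces with $d\geq 4g-4$. Our purpose is to give a simpler proof of their theorem.

\begin{notation}
On the surface $\F_e=\P(\O_{\P^1}\oplus\O_{\P^1}(-e))$, $e\geq0$, the letter $F$ stands for a fibre, $E$ for a section with $E^2=-e$, and $H$ for the class $E+eF$.
\end{notation}

\begin{theorem}[Ciliberto--Dedieu]\label{t:main}
Let $S\subset\P^{r+1}$ be an irreducible, non-degenerate surface of degree $d$ which is not a cone. Assume that its general hyperplane section $C$ is smooth and linearly normal of genus $g\geq2$, and that $d\geq4g-4$. Then $S$ is one of the following:
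\begin{enumerate}[\rm(a)]
\item the $2$-Veronese image of a cone over an elliptic normal curve of degree $g-1$, with $C$ bielliptic and bicanonically embedded;
\item the image of\, $\P^2$ by a system of curves of degree $\delta$ with smooth general member, $4\leq\delta\leq6$;
\item the $2$-Veronese image of a Del Pezzo surface;
\item the image of\, $\F_e$ by a subsystem of\, $|2H+(g+1-e)F|$, with $C$ hyperelliptic;
\item the image of\, $\F_e$ by a subsystem of\, $|3H+\frac12(g-3e+2)F|$, with $C$ trigonal and $4\leq g\leq10$.
\end{enumerate}
In {\rm(b)}, {\rm(d)} and {\rm(e)}, the system consists of all members of the complete system that contain a given, possibly empty, curvilinear scheme.
\end{theorem}

The five items are described precisely in Section~\ref{s:items}.

The proof goes as follows. Let $X$ be the minimal resolution of $S$. Starting from a ruling of least degree with respect to $C$, we contract $X$ to $\P^2$ or to a $\P^1$-bundle. This produces a number $\mu$, one third of the degree of the plane curve or one half of the degree of the ruling, such that $(C+\mu K_X)\cdot C\geq0$. The assumption $d\geq4g-4$ says that $(C+2K_X)\cdot C\leq0$, so $\mu\leq2$. If $\mu=2$, we get the Del Pezzo case. If $\mu<2$, then $C$ maps isomorphically to a plane curve of degree at most $5$, or to a curve of degree at most $3$ on the fibres, and the genus formula gives the list. Finally, if $X$ is irregular, linear normality prevents $C$ from being ample on $X$, and the curve contracted in $S$ provides the vertex of a cone.

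Apart from textbook facts on surfaces, the inputs are Enriques' ruledness criterion and Castelnuovo's theorem on projective normality. The theorems of Segre and Hartshorne are not used, and the statement above for $d>4g+4$ is recovered from the list. We compare with earlier work in Section~\ref{s:earlier}.

Section~\ref{S:prelim} contains the two tools, Lemma~\ref{l:ample} and Proposition~\ref{p:model}, and Section~\ref{S:class} contains the classification. All varieties are complex and projective. Linear equivalence is written $\sim$, numerical equivalence $\equiv$, and $q=h^1(\O_X)$ is the irregularity of a smooth surface $X$.

\section{Preliminary results}\label{S:prelim}

\subsection{Two classical theorems}

A \emph{ruling} of a smooth surface $X$ is a morphism $f\colon X\to\Gamma$ onto a smooth curve whose general fibre $F$ is isomorphic to $\P^1$. Its \emph{degree} with respect to a curve $C$ is $C\cdot F$.

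\begin{theorem}[Enriques, \textit{cf.} {\cite[Chapters III, V, VI]{Be}}]\label{t:enriques}
A smooth surface whose plurigenera all vanish is isomorphic to $\P^2$ or has a ruling.
\end{theorem}

We use the following facts on rulings freely; see \cite[Chapter~III]{Be}. The curve $\Gamma$ has genus $q$, and $X$ is rational if $q=0$. The components of a reducible fibre have negative self-intersection. If there is no reducible fibre, then $X$ is a $\P^1$-bundle. In that case $K_X^2=8(1-q)$, the Picard number is $2$, and every line bundle of degree $0$ on $F$ is pulled back from $\Gamma$.

\begin{theorem}[Castelnuovo, \textit{cf.} \cite{Mu}]\label{t:castelnuovo}
If $L$ is a line bundle of degree at least $2g+1$ on a smooth curve of genus $g$, then $\Sym^nH^0(L)\to H^0(L^{\otimes n})$ is surjective for all $n\geq1$.
\end{theorem}

\subsection{Linear normality and irregularity}

\begin{lemma}\label{l:ample}
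Let $C$ be a smooth irreducible curve of genus $g$ on a smooth surface $X$. Assume that $C^2\geq2g+1$ and that $H^0(\O_X(C))\to H^0(\O_C(C))$ is surjective. If $C$ is ample, then $q=0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:castelnuovo}, the restriction $H^0(\O_X(nC))\to H^0(\O_C(nC))$ is surjective for all $n\geq1$. Hence all the maps
\[
H^1(\O_X)\longrightarrow H^1(\O_X(C))\longrightarrow H^1(\O_X(2C))\longrightarrow\cdots
\]
are injective. By Serre vanishing, these groups are eventually zero.
\end{proof}

\subsection{Rulings of least degree}

Let $C$ be an irreducible curve with $C^2>0$ on a smooth surface $X$; in particular, $C$ is nef. A birational morphism $\sigma\colon X\to Y$ to a smooth surface is a sequence of $b\geq0$ blow-ups. We set $\bar C=\sigma(C)$, denote by $E_1,\dots,E_b$ the total transforms on $X$ of the exceptional curves, and let $m_i=C\cdot E_i$. These are the multiplicities of $\bar C$ at the proper or infinitely near centres, and
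\begin{equation}\label{e:blowup}
C\sim\sigma^*\bar C-\sum m_iE_i,\qquad K_X\sim\sigma^*K_Y+\sum E_i.
\end{equation}

\begin{proposition}\label{p:model}
Assume that the plurigenera of $X$ vanish. Then there exist $\sigma\colon X\to Y$ as above and a rational number $\mu>0$ such that $m_i\leq\mu$ for all $i$, and one of the following holds:
\begin{enumerate}[\rm(i)]
\item $Y=\P^2$ and $\bar C+\mu K_Y\equiv0$, that is, $\deg\bar C=3\mu$;
\item $Y$ is a $\P^1$-bundle with fibre $F$, and $\bar C+\mu K_Y\equiv aF$ with $a\geq0$; in particular, $\bar C\cdot F=2\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $X=\P^2$, take the identity. Otherwise, by Theorem~\ref{t:enriques}, we may choose a ruling of $X$ of least degree with respect to $C$. Call this degree $2\mu$. It is positive since $C^2>0$.

Let $\sum n_j\Theta_j$ be a reducible fibre. As $\Theta_j^2<0$, we have $K_X\cdot\Theta_j\geq-1$, with equality exactly when $\Theta_j$ is a $(-1)$-curve. Since $\sum n_jK_X\cdot\Theta_j=-2$, the fibre contains at least two $(-1)$-curves, counted with multiplicity. As $C$ is nef, one of them satisfies $C\cdot\Theta_j\leq\mu$. We contract it and repeat the argument with the image of $C$. This ends with a morphism $\sigma\colon X\to Y$ to a $\P^1$-bundle, with $m_i\leq\mu$ for all $i$.

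The class $\bar C+\mu K_Y$ has degree $0$ on $F$, so it is numerically $aF$ for some rational $a$. If $a\geq0$, we are in case (ii). Assume $a<0$. Then
\[
0<\bar C^2=(aF-\mu K_Y)^2=4a\mu+8\mu^2(1-q)
\]
forces $q=0$, so $Y=\F_e$ for some $e$. Intersecting with $E$, we find
\[
0\leq\bar C\cdot E=a+(2-e)\mu<(2-e)\mu ,
\]
hence $e\leq1$. If $e=0$, then $|E|$ defines a ruling of $X$ of degree less than $2\mu$, which is impossible. So $e=1$ and $m_0:=\bar C\cdot E<\mu$.

Contracting $E$, we get a morphism $\tau\colon X\to\P^2$ such that $\tau(C)$ has degree $\delta=2\mu+m_0>3m_0$. If $p\in\P^2$ is blown up by $\tau$, the lines through $p$ define a ruling of $X$ of degree $\delta-\mult_p\tau(C)$. This degree is at least $2\mu$, so $\mult_p\tau(C)\leq m_0$. Multiplicities do not increase under blow-ups, so the same bound holds at the infinitely near centres. As $m_0<\delta/3$, case (i) holds with $\tau$ and $\delta/3$ in place of $\sigma$ and $\mu$.
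\end{proof}

\section{Classification of surfaces with high degree}\label{S:class}

\subsection{Description of the surfaces in the list}\label{s:items}

We first fix the meaning of the items of Theorem~\ref{t:main}, following \cite[Examples 3.1--3.5]{CD}.

\begin{example}[Item (a)]\label{x:biell}
Let $\fa$ be a divisor of degree $g-1\geq2$ on an elliptic curve $\Gamma$, and let $A$ be the tautological class on $X=\P(\O_\Gamma\oplus\O_\Gamma(\fa))$. The surface $S$ is the image of $X$ by $|2A|$. If $g\geq4$, then $|A|$ maps $X$ onto the cone $V\subset\P^{g-1}$ over an elliptic normal curve of degree $g-1$. By Theorem~\ref{t:castelnuovo}, $\Sym^2H^0(A)$ surjects onto $H^0(2A)=H^0(\O_\Gamma)\oplus H^0(\fa)\oplus H^0(2\fa)$, so $S=v_2(V)$.

If $g=3$, the map given by $|A|$ has degree $2$ onto $\P^2$, and ``$2$-Veronese image'' must be read as ``image by $|2A|$''. This case cannot be omitted: as $h^0(2A)=7$, the system $|2A|$ cuts out the complete, very ample bicanonical series on its general member, so $S$ satisfies the hypotheses of the theorem.
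\end{example}

\begin{example}[Item (c)]\label{x:dp}
Let $X$ be a smooth rational surface with $-K_X$ nef and $K_X^2=g-1\geq2$. The surface $S$ is the image of $X$ by $|-2K_X|$. Classically (see \cite{De,HW}), $X$ is $\F_0$, $\F_2$, or the blow-up of $\P^2$ at $10-g$ proper or infinitely near points of a smooth cubic. If $g\geq4$, the anticanonical model of $X$ is projectively normal, so $S$ is its image by $v_2$. For $g=3$ the same convention as above applies, as it does in \cite[Example~3.3]{CD}.
\end{example}

\begin{example}[Items (b), (d), (e)]\label{x:rat}
Let $\bar C$ be a smooth curve in one of the three complete systems of the theorem, on $Y=\P^2$ or $\F_e$, and let $Z$ be an effective divisor of degree $b$ on $\bar C$. Then $Z$ is a curvilinear subscheme of $Y$, and $S$ is the birational image of $Y$ by the members of $|\bar C|$ containing $Z$. The system $|\bar C|$ is very ample, unless $\bar C$ is a multiple of $H$, in which case it is an embedding away from $E$ and $\bar C\cap E=\emptyset$. Thus $S$ is a simple internal projection, in the sense of \cite{CD}, of the image of $Y$ by $|\bar C|$. The condition $d\geq4g-4$ reads $b\leq8,5,0$ for plane quartics, quintics and sextics respectively, $b\leq8$ in item (d), and $b\leq10-g$ in item (e).
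\end{example}

\subsection{Relation to earlier work}\label{s:earlier}

The proof in \cite{CD} treats irregular and rational surfaces by separate arguments. For irregular surfaces it uses Segre's theorem on scrolls, an inequality of Hartshorne \cite{Ha}, and the cohomology of decomposable and indecomposable elliptic ruled surfaces. For rational surfaces it analyses the fixed and movable parts of the adjoint and anticanonical systems, using a monodromy argument and the classification of surfaces of minimal degree.

Ciliberto, Dedieu and Mendes Lopes \cite{CDM} later obtained a classification in the wider range $d>3g-3$, which we do not reprove. They study the first three adjoint systems, using Kawamata--Viehweg vanishing and a variant of Reider's method. They also use Segre's theorem, and prove an extension of it to surfaces ruled by conics. Here Proposition~\ref{p:model} replaces the study of adjoint systems, and Lemma~\ref{l:ample} handles lines and conics at once.

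The ideas behind these two tools are not new. Proposition~\ref{p:model} is a weak form of the existence of $\sharp$-minimal models, which goes back to Noether and Castelnuovo and was developed by Iitaka \cite{Ii}, Dicks \cite{Di}, and Calabri and Ciliberto \cite{CC}. Playing a high degree against the positivity of $C+\mu K_X$ is the method of Reid \cite{Re}, and it also appears in \cite[Section~3]{CDM}. Formula \eqref{e:genus} below is the one underlying Hartshorne's inequality. Lemma~\ref{l:ample} is the usual argument for lifting projective normality from a hyperplane section. Our contribution is to show that these tools suffice, and that the choice of a ruling of least degree gives the required model in a few lines.

\subsection{Setup of the proof of Theorem~\ref{t:main}}\label{s:setup}

Let $S$ be as in the theorem, and let $\pi\colon X\to S$ be the minimal resolution of its normalization. The surface $S$ is smooth along the smooth Cartier divisor $C$, so we may view $C$ as a curve on $X$, with $C^2=d$. By minimality, every $(-1)$-curve of $X$ meets $C$.

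By linear normality, the linear forms on $\P^{r+1}$ restrict onto $H^0(\O_C(C))$, and one of them is an equation of $C$. Hence $\pi$ is given by the complete system $|C|$, and
\begin{equation}\label{e:ln}
H^0(\O_X(C))\longrightarrow H^0(\O_C(C))\quad\text{is surjective.}
\end{equation}
We have $d\geq2g+1$. Indeed, the only other possibility is $(g,d)=(2,4)$, and then $C$ would be a smooth plane quartic of genus $2$. In particular, $g\geq3$ if $d=4g-4$.

Since $C$ is nef and $K_X\cdot C=2g-2-d<0$, the plurigenera of $X$ vanish. We fix $\sigma\colon X\to Y$, $\mu$ and $a$ as in Proposition~\ref{p:model}, with $a=0$ if $Y=\P^2$. Each $E_i$ contains a $(-1)$-curve of $X$, so
\begin{equation}\label{e:mult}
1\leq m_i\leq\mu\qquad\text{for all } i.
\end{equation}

\begin{proposition}\label{p:mu}
Either $\mu<2$, or $S$ is as in item {\rm(c)}.
\end{proposition}

\begin{proof}
By \eqref{e:blowup}, we have $C+\mu K_X\equiv\sigma^*(\bar C+\mu K_Y)+\sum(\mu-m_i)E_i$. Intersecting with $C$ and using $(C+2K_X)\cdot C=4g-4-d$, we obtain
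\[
(4g-4-d)+(\mu-2)\,K_X\cdot C\;=\;2a\mu+\sum m_i(\mu-m_i).
\]
Every term on the right is non-negative. If $\mu\geq2$, both terms on the left are non-positive, so all terms vanish. Then $\mu=2$, $d=4g-4$, $a=0$, and $m_i=2$ for all $i$, whence $C\equiv-2K_X$. Thus $-K_X$ is nef and $K_X^2=g-1\geq2$. Since $K_Y^2\geq K_X^2>0$, the surface is rational, and therefore $C\sim-2K_X$. This is Example~\ref{x:dp}.
\end{proof}

From now on $\mu<2$. By \eqref{e:mult}, all the $m_i$ equal $1$, so $\sigma$ maps $C$ isomorphically onto $\bar C$, and $\bar C^2=d+b$.

\begin{lemma}\label{l:table}
If\, $Y$ is a $\P^1$-bundle and $m=\bar C\cdot F$, the possibilities are:
\[
\begin{array}{c|c|l}
m&q&\\ \hline
1&g&b=0\\
2&1&b=0,\quad d=4g-4\\
2&0&d+b=4g+4\\
3&0&d+b=3g+6,\quad g\leq10.
\end{array}
\]
\end{lemma}

\begin{proof}
We have $m=2\mu\leq3$. If $m=1$, then $\bar C$ is a section, so $q=g$, and $b=0$ by \eqref{e:mult}. Expanding $(2\bar C+mK_Y)^2=0$ with $K_Y\cdot\bar C=2g-2-\bar C^2$ gives
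\begin{equation}\label{e:genus}
(m-1)(d+b)=2m(g-1)+2m^2(1-q).
\end{equation}
So $d+b=4g-4+8(1-q)$ if $m=2$, and $d+b=3g-3+9(1-q)$ if $m=3$. The last three rows now follow from $d\geq4g-4$ and $g\geq2$.
\end{proof}

\subsection{The irregular case}

\begin{proposition}\label{p:irr}
If $q>0$, then $S$ is as in item {\rm(a)}.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:table}, $X=Y$ is a $\P^1$-bundle $f\colon X\to\Gamma$ and $m\leq2$. By Lemma~\ref{l:ample} and \eqref{e:ln}, $C$ is not ample, so $\pi$ is not finite. Let $D$ be an irreducible curve contracted by $\pi$. It is disjoint from $C$, hence it is not a fibre, and $n=D\cdot F>0$.

If $m=1$, then $\pi$ maps all fibres to lines through the point $\pi(D)$, so $S$ is a cone. This is excluded. Thus $m=2$, $q=1$, and $d=4g-4$.

The class $K_X+C$ has degree $0$ on $F$ and $2g-2$ on $C$, so $K_X+C\equiv(g-1)F$. The classes $D$ and $C-(2g-2)F$ are both orthogonal to $C$, and the Picard number is $2$, so $D\equiv\frac n2\,(C-(2g-2)F)$. Therefore
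\[
K_X\cdot D=n(g-1),\qquad D^2=-n^2(g-1),\qquad 2p_a(D)-2=-n(n-1)(g-1).
\]
Since $D$ dominates the elliptic curve $\Gamma$, we have $p_a(D)\geq1$. Hence $n=1$, and $D$ is a section.

Let $\fa$ be the class $-D|_D\sim K_X|_D$ on $D\cong\Gamma$, of degree $g-1\geq2$, and set $A=D+f^*\fa$. A line bundle of degree $0$ on $F$ is determined by its restriction to $D$, so
\[
C\sim2A\qquad\text{and}\qquad K_X+C\sim f^*\fa.
\]
Pushing forward $0\to\O_X(f^*\fa)\to\O_X(A)\to\O_D\to0$ gives
\[
0\longrightarrow\O_\Gamma(\fa)\longrightarrow f_*\O_X(A)\longrightarrow\O_\Gamma\longrightarrow0,
\]
which splits because $H^1(\Gamma,\fa)=0$. Thus $X=\P(\O_\Gamma\oplus\O_\Gamma(\fa))$ with tautological class $A$, and $S$ is its image by $|2A|$, as in Example~\ref{x:biell}. Finally, $C\to\Gamma$ is a double cover, and $K_C\sim (f^*\fa)|_C\sim A|_C$, so $C$ is bielliptic and bicanonically embedded.
\end{proof}

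\subsection{The rational case}

\begin{proposition}\label{p:rat}
If $q=0$ and $\mu<2$, then $S$ is as in item {\rm(b)}, {\rm(d)}, or {\rm(e)}.
\end{proposition}

\begin{proof}
Let $Z$ be the divisor $\sum E_i|_C$, of degree $b$ on $C\cong\bar C$, viewed as a curvilinear subscheme of $Y$. By \eqref{e:blowup}, we have $H^0(\O_X(C))\subseteq H^0(\mathcal I_Z(\bar C))$. Restriction to $\bar C$ shows that the latter space has dimension at most $1+h^0(\O_C(C))$, which is the dimension of the former by \eqref{e:ln}. So the two spaces are equal, and $S$ is the image of $Y$ by the members of $|\bar C|$ containing $Z$, as in Example~\ref{x:rat}. It remains to find the class of $\bar C$.

If $Y=\P^2$, then $\bar C$ is smooth of degree $3\mu<6$ and genus $g\geq2$. It is a quartic or a quintic, and we have item (b). (The sextics occur with $\mu=2$, and also belong to item (c).)

Otherwise $Y=\F_e$ and $\bar C\sim mH+kF$, with $k=\bar C\cdot E\geq0$ and $\bar C^2=m^2e+2mk$. We apply Lemma~\ref{l:table}. If $m=2$, then $C$ is hyperelliptic and $4e+4k=4g+4$. So $k=g+1-e$, and we have item (d).

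If $m=3$, then $g\leq10$ and $9e+6k=3g+6$, so $k=\frac12(g-3e+2)$. Moreover,
\[
0\leq a=(\bar C+\tfrac32K_Y)\cdot E=k+\tfrac32(e-2)=\tfrac12(g-4),
\]
so $g\geq4$. The ruling cuts out a base-point-free $g^1_3$ on $C$. If $C$ were also hyperelliptic, it would be birational to a curve of type $(2,3)$ on $\P^1\times\P^1$, forcing $g\leq2$. Hence $C$ is trigonal, and we have item (e).
\end{proof}

Propositions~\ref{p:mu}, \ref{p:irr} and \ref{p:rat} together prove Theorem~\ref{t:main}.

\end{document}
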